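\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\newcommand\II{\mathrm{II}}
\newcommand\R{\mathbb{R}}
\newcommand\vd{\mathrm{d}}
\newcommand\e{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\trho{\tilde\rho}

\begin{document}

\title[The optimal modified curvature condition]{The optimal modified curvature condition for gradient estimates on manifolds with non-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the smallest coefficient of $|\nabla\log\phi|^2$ for which the modified curvature condition gives a uniform gradient estimate for the Neumann semigroup. In effective dimension $m$ it is $(m-2)/(m-1)$. The estimate holds at this endpoint, for non-symmetric diffusions and with dimension-free constants. Below the endpoint it fails on Euclidean domains.
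\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth, connected, metrically complete Riemannian manifold of dimension $d\geq2$. Its boundary, which may be empty, has inward unit normal $N$ and second fundamental form $\II(X,Y)=-\langle\nabla_XN,Y\rangle$. The boundary is convex for the metric $\phi^{-2}g$ exactly when $\II\geq-N\log\phi$. We use two classes of such conformal factors:
$$\mathscr D_0:=\{\phi\in C^2(M)\colon \inf\phi=1,\ \sup\phi<\infty,\ \II\geq-N\log\phi\},\qquad \mathscr D:=\mathscr D_0\cap C_b^2(M).$$

Let $L=\Delta+Z$, where $Z$ is a $C^1$ vector field, and put $\Ric^Z=\Ric-\nabla Z$. We write $P_t$ for the semigroup of the reflecting $L$-diffusion, killed if it explodes. For $f\in C_b(M)$, local parabolic regularity shows that $u=P_tf$ is continuous on $M\times[0,\infty)$, is $C^{2,1}$ up to the boundary for $t>0$, and satisfies $\partial_tu=Lu$ and $Nu=0$.

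The derivative formula of Hsu \cite{Hsu}, in the non-compact form due to F.-Y.~Wang \cite[Theorem 3.2.1]{Wbook}, requires an a priori bound on $\nabla P_tf$. Wang obtained such bounds by conformal change \cite{Wbook,W14}. Cheng, Thalmaier and Thompson \cite[Theorem 2.2]{CTT} then considered the condition
\begin{equation}\label{old}
\Ric^Z+L\log\phi-p|\nabla\log\phi|^2\geq K
\end{equation}
with $p=1$ and $\phi\in\mathscr D$. For a non-explosive diffusion, and $f\in C^1(M)$ constant outside a compact set, they proved
\begin{equation}\label{CTT}
|\nabla P_tf|\leq\|\phi\|_\infty\|\nabla f\|_\infty\,\e^{-Kt}.
\end{equation}
Among later results, Sturm \cite{St20,St25} treated distributional curvature bounds and found the sharp small-time behaviour for compact boundaries. Cheng and Lin \cite{CL} allowed unbounded curvature in \eqref{old} with $p=2$. Bormann and Tewodrose \cite{BT} constructed conformal factors from a Dynkin condition, in a range corresponding to $p>d-2$.

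Here we determine how far $p$ can be lowered. For $m\in[d,\infty)$ set
$$\Ric^Z_m:=\Ric^Z-\frac{Z\otimes Z}{m-d},\qquad p_m:=\frac{m-2}{m-1}.$$
The value $m=d$ is allowed only if $Z=0$, and then $\Ric^Z_d=\Ric$. We prove (Theorem \ref{main}) that if $\phi\in\mathscr D_0$ and
\begin{equation}\label{new}
\Ric_m^Z+(L\log\phi)\,g-p_m\,\vd\log\phi\otimes\vd\log\phi\geq Kg,
\end{equation}
then the diffusion does not explode and
$$|\nabla P_tf|\leq\|\phi\|_\infty\|\nabla f\|_\infty\exp\Big(-Kt+C\,\frac{\log m+|K|t}{m}\Big),$$
where $C$ depends only on $\|\phi\|_\infty$. No derivative of $\phi$ is assumed bounded. For $Z=0$ this covers \eqref{old} for every $p\geq(d-2)/(d-1)$, so on surfaces the gradient term disappears. For $K<0$ we also show that the growth in $t$ is at most linear.

The coefficient $p_m$ is optimal (Theorem \ref{sharp}), and the correction $|K|t/m$ to the rate has the optimal order (Proposition \ref{rate}). In particular \eqref{CTT} itself is false under \eqref{new}. We do not know whether $\log m$ can be replaced by $1$.

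The reciprocal $(d-1)/(d-2)$ of $p_d$ is a known threshold for volume and topology under spectral Ricci bounds; see Antonelli and Xu \cite{AX} and the work of Bour and Carron discussed there. For $Z=0$ and $m=d$, the left side of \eqref{new} is the $1$-weighted Ricci tensor of $(M,\phi^{-2}g,\mathrm{vol}_g)$. Our Lemma \ref{index} combines the second variation argument of \cite{CTT} with the test fields used for that tensor by Wylie and Yeroshkin \cite{WY}. Dimension-dependent estimates for the associated weighted Laplacian, which is $\phi^2\Delta$, appear in \cite{Fu,LZ}.

At the endpoint, the usual coupling argument applies to the time-changed operator $\phi^{2/(m-1)}L$. The main task is to return to $L$ without a modulus of continuity for $\phi$. We use reflection coupling \cite{Cr}, written as a two-point maximum principle as in \cite{AC}. We also let the two points run at different speeds, an idea taken from Kuwada \cite{Ku}.

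Section 2 contains the gradient estimates, followed by transportation-cost and Poincar\'e inequalities. Section 3 constructs the manifolds and functions $\phi$ that prove sharpness.

\section{Functional inequalities}

\subsection{Gradient estimates}

\begin{theorem}\label{main}
Suppose that \eqref{new} holds for some $\phi\in\mathscr D_0$, $m\in[d,\infty)$ and $K\in\R$. Then the reflecting $L$-diffusion is non-explosive. There are constants $C,c>0$, depending only on $\|\phi\|_\infty$, such that for every Lipschitz function $f$ and every $t>0$:
\begin{enumerate}[\rm(i)]
\item $\displaystyle|\nabla P_tf|\leq\|\phi\|_\infty\|\nabla f\|_\infty\exp\Big(-Kt+C\,\frac{\log m+|K|t}{m}\Big)$;
\item if $K\leq0$, then $|\nabla P_tf|\leq C(1+\sqrt m\,|K|t)\,\|\nabla f\|_\infty$;
\item if $K>0$, then $|\nabla P_tf|\leq C\e^{-cKt}\,\|\nabla f\|_\infty$.
\end{enumerate}
\end{theorem}

We begin with a reduction. There are smooth functions $\nu$ with $N\nu>0$ on $\partial M$ that are arbitrarily small in the strong $C^2$ topology: take a locally finite sum of small multiples of cut-off boundary coordinates. Replace $\log\phi$ by a smooth approximation of $\log\phi+\nu$ in that topology, and normalize. This changes $K$ and $\|\phi\|_\infty$ arbitrarily little, and our conclusions pass to the limit. Hence, in all proofs of this section, we assume that
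$$h:=\log\phi\ \text{ is smooth},\qquad \II>-Nh,\qquad 1\leq\phi\leq\Lambda.$$
The letters $C,c$ denote positive constants depending only on $\Lambda$.

Objects of the complete metric $\tilde g=\phi^{-2}g$ carry a tilde. The boundary is strictly convex for $\tilde g$. Thus distinct points are joined by a minimizing $\tilde g$-geodesic that meets $\partial M$ at most at its endpoints, and transversally there. In particular, the distance $\trho$ has the following property:
\begin{equation}\label{inward}
\text{if $x\in\partial M$ and $y\neq x$, moving $x$ along $N$ decreases $\trho(x,y)$ to first order.}
\end{equation}
We write $[f]=\|\phi\nabla f\|_\infty$ for the $\trho$-Lipschitz constant, so that
\begin{equation}\label{norms}
\|\nabla f\|_\infty\leq[f]\leq\|\phi\|_\infty\|\nabla f\|_\infty.
\end{equation}
Put $b=\phi^{2/(m-1)}$. Since $m\geq2$,
\begin{equation}\label{b}
b\leq\phi^2\leq\Lambda^2,\qquad 0\leq b-1\leq2\Lambda^2/m.
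\end{equation}
Finally, for $o\in M$ let
$$\eta_o=\trho(o,\cdot)^2/m,\qquad B_r(o)=\{\eta_o\leq r^2\},\qquad Q_r(o,t)=B_r(o)\times[t-r^2,t].$$
The compact ball $B_r(o)$ has radius $\sqrt m\,r$. This scaling keeps the constants independent of $m$.

\begin{lemma}\label{index}
Assume \eqref{new}.
\begin{enumerate}[\rm(i)]
\item Let $\gamma\colon[0,\ell]\to M$ be a unit speed minimizing $\tilde g$-geodesic between distinct interior points $x,y$. Let $F_0,F_1,\omega$ be $C^2$, with $\omega$ nondecreasing, and suppose that $F_0(x')+F_1(y')-\omega(\trho(x',y'))$ has a local maximum at $(x,y)$. For smooth $\theta$ on $[0,\ell]$ put
$$\chi=\phi(\gamma)^{-p_m}\theta,\qquad J(\theta)=\int_0^\ell\big\{(m-1)\dot\theta^2-Kb(\gamma)\theta^2\big\}\,\vd s.$$
Then
$$\theta(0)^2(bLF_0)(x)+\theta(\ell)^2(bLF_1)(y)\leq(\chi(0)+\chi(\ell))^2\omega''(\ell)+J(\theta)\,\omega'(\ell).$$
\item For $o\in M$ and interior $x$, there is a smooth $\bar\eta\geq\eta_o$ near $x$, with equality at $x$, such that $(bL\bar\eta)(x)\leq2+2\Lambda\sqrt{K^-\eta_o(x)}$.
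\item If $K>0$, then $\trho\leq\pi\sqrt{m/K}$, so $M$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\phi^2L=\tilde\Delta+\tilde Z$ with $\tilde Z=\phi^2(Z+(d-2)\nabla h)$. Along a unit speed $\tilde g$-geodesic put
$$v=\dot\gamma,\qquad \zeta=\langle Z,v\rangle,\qquad \xi=\tilde g(\tilde Z,v)=\zeta+(d-2)\dot h.$$
Note that $|v|=\phi$. The conformal change formulas \cite[Theorem 1.159]{Besse} give
$$\nabla_vv=2\dot hv-\phi^2\nabla h,\qquad \widetilde{\Ric}(v,v)=\Ric(v,v)+(d-2)(\ddot h-\dot h^2)+\phi^2\Delta h.$$
Therefore
$$\widetilde{\Ric}(v,v)-\dot\xi=\Ric^Z(v,v)+\phi^2Lh-(d-2)\dot h^2-2\dot h\zeta.$$
Consider
\begin{equation}\label{I}
I:=\int_0^\ell\big\{(d-1)\dot\chi^2-\chi^2\,\widetilde{\Ric}(v,v)\big\}\,\vd s+\chi^2\xi\Big|_0^\ell .
\end{equation}
Write $P=\dot\chi+\chi\dot h$. If $m>d$, then $2\chi\zeta P-\chi^2\zeta^2/(m-d)\leq(m-d)P^2$; if $m=d$, then $\zeta=0$. So \eqref{new} yields
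\begin{align*}
I&=\int_0^\ell\big\{\dot\chi^2+(d-2)P^2+2\chi\zeta P-\chi^2\big(\Ric^Z(v,v)+\phi^2Lh\big)\big\}\,\vd s\\
&\leq\int_0^\ell\big\{\dot\chi^2+(m-2)P^2-p_m\chi^2\dot h^2-K\phi^2\chi^2\big\}\,\vd s\\
&=\int_0^\ell\big\{(m-1)(\dot\chi+p_m\chi\dot h)^2-K\phi^2\chi^2\big\}\,\vd s\ \leq\ J(\theta).
\end{align*}
The last step uses $\dot\chi+p_m\chi\dot h=\phi^{-p_m}\dot\theta$ and $\phi^2\chi^2=b\theta^2$.

(i) For a vector field $Y$ along $\gamma$, the length of $\widetilde{\exp}_\gamma(\eps Y)$ bounds the distance between its endpoints, with equality at $\eps=0$. We may therefore use this length in place of $\trho$ at the maximum. The first order conditions are
$$\tilde\nabla F_0(x)=-\omega'(\ell)v(0),\qquad \tilde\nabla F_1(y)=\omega'(\ell)v(\ell).$$
Let $e_1,\dots,e_{d-1},v$ be a parallel $\tilde g$-orthonormal frame. For $Y=\chi e_i$ the first variations of length vanish, and the second variations add up to the integral in \eqref{I}. For a tangential field with endpoint values $-\chi(0)v(0)$ and $\chi(\ell)v(\ell)$, the length is $\ell+\eps(\chi(0)+\chi(\ell))$. Adding these $d$ second order conditions and the drift terms gives
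$$\chi(0)^2(\phi^2LF_0)(x)+\chi(\ell)^2(\phi^2LF_1)(y)\leq(\chi(0)+\chi(\ell))^2\omega''(\ell)+I\omega'(\ell),$$
which proves (i).

(ii) If $x=o$, take $\bar\eta=\eta_o$. Otherwise let $\gamma$ minimize from $o$ to $x$. Put $\kappa=\Lambda\sqrt{K^-/(m-1)}$ and $\theta(s)=\sinh(\kappa s)/\sinh(\kappa\ell)$, read as $s/\ell$ if $\kappa=0$. For small $w\in\R^d$ let
$$Y=\frac{\chi}{\chi(\ell)}\sum_{i<d}w_ie_i+\frac s\ell\,w_d\,v.$$
The curve $\widetilde{\exp}_\gamma Y$ stays in $M$, by transversality if $o\in\partial M$. Its length, as a function of its endpoint, is a smooth function $\bar\rho\geq\trho(o,\cdot)$. At $x$ we have $\bar\rho=\ell$, $|\nabla\bar\rho|=\phi^{-1}$ and
$$bL\bar\rho=I\leq(m-1)\kappa\coth(\kappa\ell)\leq(m-1)(\ell^{-1}+\kappa).$$
Take $\bar\eta=\bar\rho^2/m$.

(iii) On a minimizing geodesic between interior points choose $\theta=\sin(\pi s/\ell)$. Then $0\leq I\leq J(\theta)$, so $K\leq(m-1)\pi^2/\ell^2$.
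\end{proof}

The next lemma treats three couplings at once. For functions of the distance $\ell$, or of $z=\ell^2$, define
\begin{align*}
\mathcal A_1&=4\Lambda^{-2}\partial_\ell^2+\Lambda^2K^-\ell\,\partial_\ell,\\
\mathcal A_2&=4\Lambda^{-2}\partial_\ell^2+\Big(\frac{\Lambda^4}{m\ell}-K\ell+\frac{2\Lambda^2|K|\ell}m\Big)\partial_\ell,\\
\mathcal A_3&=16\Lambda^{-2}z\,\partial_z^2+20\Lambda^4(1+K^-z)\,\partial_z.
\end{align*}

\begin{lemma}\label{comp}
Let $U,W$ be continuous on $M\times[0,T]$, and $C^{2,1}$ with $NU=NW=0$ for $t>0$. Suppose that $|U|,|W|\leq S$ on $B_r(o)\times[0,T]$, and put $E=18Sr^{-2}(1+\Lambda r\sqrt{K^-})$. Let $\omega(\ell,t)$ be continuous, nondecreasing in $\ell\geq0$, and $C^{2,1}$ for $\ell>0$. Assume one of the following, where the conditions on $U,W$ are needed only on $B_r(o)$.
\begin{enumerate}[\rm(a)]
\item $W=-U$ and $|(\partial_t-bL)U|\leq G$. The function $\omega$ is nonnegative and concave in $\ell$, and $\partial_t\omega\geq\mathcal A_1\omega+2G+E$.
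\item $W=-U$ and $\partial_tU=LU$. The function $\omega$ is nonnegative and concave in $\ell$, and $\partial_t\omega\geq\mathcal A_2\omega+E$.
\item $\partial_tU=LU$ and $\partial_tW=\alpha LW$, where $1\leq\alpha\leq1+m^{-1/2}$. Moreover $\omega=\Omega(\ell^2,t)\geq-S$, where $\Omega$ is $C^{2,1}$ and concave in $z\geq0$, and $\partial_t\Omega\geq\mathcal A_3\Omega+E$.
\end{enumerate}
If $U(x,0)+W(y,0)\leq\omega(\trho(x,y),0)$ for $x,y\in B_r(o)$, then for such $x,y$ and $t\leq T$,
\begin{equation}\label{eq:comp}
U(x,t)+W(y,t)\leq\omega(\trho(x,y),t)+3Sr^{-2}(\eta_o(x)+\eta_o(y)).
\end{equation}
If $U,W$ are bounded, the same statement holds on all of $M$, with $E=0$ and without the last term in \eqref{eq:comp}.
\end{lemma}

\begin{proof}
Let $\Phi$ be the left side of \eqref{eq:comp} minus the right side, and suppose that $\max\Phi>0$. Fix a smooth $\nu$ with $N\nu>0$. For small $\eps>0$, the function $\Phi-\eps t+\eps^2(\nu(x)+\nu(y))$ has its maximum at a point $(x,y,t)$ where $\Phi>0$. There $t>0$ and $\eta_o(x),\eta_o(y)<r^2$. In cases (a) and (b) we also have $x\neq y$.

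Neither point lies on $\partial M$. Indeed, moving it along $N$ increases $\nu$ to first order, and by \eqref{inward} does not decrease $\Phi$ to first order.

We may thus replace $\eta_o$ near $x$ and $y$ by the upper barriers of Lemma \ref{index}(ii). Put
$$F_0=U-3Sr^{-2}\bar\eta+\eps^2\nu,\qquad F_1=W-3Sr^{-2}\bar\eta+\eps^2\nu.$$
In case (a), Lemma \ref{index}(i) with $\theta=1$ gives $(bLF_0)(x)+(bLF_1)(y)\leq\mathcal A_1\omega$.

In the other cases suppose first that $x\neq y$, and put $\alpha=1$ in (b). Take $\theta$ affine, with $\theta(0)^2=1/b(x)$ and $\theta(\ell)^2=\alpha/b(y)$, both values being positive. By \eqref{b},
$$|\theta(\ell)-\theta(0)|\leq\frac{\Lambda^2}m+\frac{\alpha-1}2,\qquad 4\Lambda^{-2}\leq(\chi(0)+\chi(\ell))^2\leq6.$$
In case (b) we also have $|b\theta^2-1|\leq2\Lambda^2/m$, so $LF_0(x)+LF_1(y)\leq\mathcal A_2\omega$. In case (c) we have $J(\theta)\leq4\Lambda^4/\ell+2\Lambda^2K^-\ell$. Since $\omega'=2\ell\Omega'$ and $\omega''=2\Omega'+4z\Omega''$, it follows that
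$$LF_0(x)+\alpha LF_1(y)\leq\mathcal A_3\Omega.$$
This last inequality also holds if $x=y$. In that case the gradients of $F_0,F_1$ vanish. Move the two points along a common $\tilde g$-geodesic with speeds $1$ and $\sqrt\alpha$, and sum over an orthonormal basis. This gives
$$\tilde\Delta F_0+\alpha\tilde\Delta F_1\leq2d(\sqrt\alpha-1)^2\Omega'(0)\leq\Omega'(0).$$

In every case the barriers $\bar\eta$ contribute at most $E$, and $\nu$ contributes $O(\eps^2)$. Hence $\partial_t\Phi\leq O(\eps^2)$ at the maximum. But $\partial_t\Phi\geq\eps$ there, a contradiction.

For the last assertion, apply the first to $\omega+Et$ and let $r\to\infty$.
\end{proof}

We need two explicit barriers. Let $\tau>0$ satisfy $K^-\tau\leq1$, and for $0\leq t\leq\tau$ put
$$\omega_\tau(\ell,t)=1-t/\tau+\Lambda^2\e^{5\Lambda^2t/\tau}\big(1-\e^{-\ell/\sqrt\tau}\big).$$
Since $s\e^{-s}\leq1-\e^{-s}$, we have
\begin{equation}\label{bar1}
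\partial_t\omega_\tau\geq\mathcal A_1\omega_\tau+1/\tau,\qquad \omega_\tau(\ell,0)\geq1,\qquad \omega_\tau(\ell,\tau)\leq C\ell/\sqrt\tau.
\end{equation}
Apply Lemma \ref{comp}(a) with $\omega=(2S+r^2(2G+E))\omega_{r^2}$, and let one point tend to $o$ while the other equals $o$. For $K^-r^2\leq1$ and $NU=0$, this gives
\begin{equation}\label{grad}
\phi|\nabla U|(o,t)\leq C\sup_{Q_r(o,t)}\big(r^{-1}|U|+r|(\partial_t-bL)U|\big).
\end{equation}

The second barrier is $\psi(z,t)=t^{-q}\sigma^3$, where $\sigma=(1-z/t)^+$. It is $C^2$, convex and nonincreasing in $z$. We fix $q=q(\Lambda)$ so large that, whenever $K^-t\leq1$,
\begin{equation}\label{bar2}
(\mathcal A_3-\partial_t)\psi\geq t^{-q-1}\sigma\big(q\sigma^2-219\Lambda^4\sigma+96\Lambda^{-2}\big)\geq0.
\end{equation}

If $\partial_tu=Lu$, then $(\partial_t-bL)u=(1-b)\partial_tu$. So \eqref{grad} becomes useful once we can bound the time derivative.

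\begin{proposition}\label{local}
Let $K^-r^2\leq1$. Let $u\in C^{2,1}(M\times[t-r^2,t])$ satisfy $\partial_tu=Lu$ and $Nu=0$, with $|u|\leq S$ on $Q_r(o,t)$. Then
$$|\partial_tu|(o,t)\leq C\sqrt m\,S/r^2,\qquad \phi|\nabla u|(o,t)\leq CS/r.$$
\end{proposition}

\begin{proof}
Translate time so that the cylinder is $Q_r=Q_r(o,0)$. We first prove
\begin{equation}\label{holder}
|u(x,t)-u(x,s)|\leq CS\big(\sqrt m\,|t-s|/r^2\big)^{2/3},\qquad (x,s),(x,t)\in Q_{r/2}.
\end{equation}
Put $D(x,s)=r-\max\{\sqrt{\eta_o(x)},\sqrt{-s}\}$ and
$$H=\sup\Big\{D(x,s)^{4/3}\,\frac{|u(x,t)-u(x,s)|}{(t-s)^{2/3}}\colon x\in B_r(o),\ -r^2\leq s<t\leq0\Big\}.$$
We may assume $H>0$. As $u$ is $C^1$ in time, $H$ is attained at some $(x_0,s_0,t_0)$. Write
$$D_0=D(x_0,s_0),\qquad\delta=t_0-s_0,\qquad\tau=\sqrt m\,\delta.$$
It suffices to show that $\sqrt\tau\geq\eps^2D_0$ for some $\eps=\eps(\Lambda)\in(0,1/100)$. Indeed, this gives $H\leq CSm^{1/3}$ and hence \eqref{holder}.

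Suppose that $\sqrt\tau<\eps^2D_0$, and put $R=\eps D_0$. On $Q_R(x_0,t_0)$ we have $D\geq(1-\eps)D_0$. After multiplying $u$ by a nonzero constant, we therefore have
$$|u(x,t)-u(x,s)|\leq(|t-s|/\delta)^{2/3}\quad\text{on }Q_R(x_0,t_0),$$
while $u(x_0,t_0)-u(x_0,s_0)=(1-\eps)^{4/3}$. The function
$$w(x,t)=1-u(x,t)+u(x,t-\delta)$$
solves the same equation. On $B_R(x_0)\times[t_0-R^2/2,t_0]$ it satisfies
\begin{equation}\label{w}
0\leq w\leq2,\qquad w(x,t)+w(x,t-\delta)\geq2-2^{2/3}>\tfrac25,\qquad w(x_0,t_0)\leq2\eps.
\end{equation}

Let $\bar w(x,t)$ be the average of $w(x,\cdot)$ over $[t-10^{-3}\delta,t]$. This is again a solution. On $B_R(x_0)\times[t_0-2\tau,t_0]$ we have $|\bar w-w|\leq1/50$ and $|\partial_t\bar w|\leq C/\delta$. By \eqref{b},
$$|(\partial_t-bL)\bar w|\leq C/(m\delta)\leq C/\tau$$
there. Put $t_1=t_0-\tau$. Then \eqref{grad}, with radius $\sqrt\tau$, gives $\phi|\nabla\bar w|(\cdot,t_1)\leq C/\sqrt\tau$ on $B_{R/2}(x_0)$. Together with \eqref{w}, this provides $c_1=c_1(\Lambda)\in(0,1)$ such that
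$$w(x,t_1)+w(y,t_1-\delta)\geq\tfrac14\qquad\text{if }x,y\in B_{R/4}(x_0)\text{ and }\trho(x,y)^2\leq c_1\tau.$$

Now apply Lemma \ref{comp}(c) on $B_{R/4}(x_0)\times[0,\tau]$, with $\alpha=1+m^{-1/2}$ and
\begin{gather*}
U(x,t)=-w(x,t_1+t),\qquad W(y,t)=-w(y,t_1-\delta+\alpha t),\\
\Omega(z,t)=-\tfrac14(c_1\tau)^q\psi(z,c_1\tau+t)+Et.
\end{gather*}
The differential inequality follows from \eqref{bar2}, and $E\tau\leq C\tau/R^2\leq C\eps^2$. Since $\alpha\tau=\tau+\delta$, both time arguments of $w$ equal $t_0$ when $t=\tau$. Taking $x=y=x_0$ gives
$$\tfrac14(c_1/2)^q\leq2w(x_0,t_0)+E\tau\leq4\eps+C\eps^2.$$
This is false for small $\eps=\eps(\Lambda)$, so \eqref{holder} is proved.

Let $\delta_0=r^2/(64\sqrt m)$ and $0<\delta\leq\delta_0$. Apply \eqref{holder} to $u$, and then to the solution $u(x,t)-u(x,t-\delta)$ on $Q_{r/4}$. We get
$$|u(o,0)-2u(o,-\delta)+u(o,-2\delta)|\leq CS(\delta/\delta_0)^{4/3}.$$
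Thus the quotients $k(\delta)=(u(o,0)-u(o,-\delta))/\delta$ satisfy
$$|k(\delta)-k(2\delta)|\leq CS\delta_0^{-1}(\delta/\delta_0)^{1/3},\qquad |k(\delta_0)|\leq2S/\delta_0.$$
Summing over $\delta=2^{-j}\delta_0$ gives $|\partial_tu|(o,0)\leq CS/\delta_0$, which is the first estimate.

Apply the first estimate, with radius $r/2$, at each point of $Q_{r/2}$. By \eqref{b}, we obtain $|(\partial_t-bL)u|\leq CS/r^2$ on $Q_{r/2}$. The second estimate follows from \eqref{grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be bounded with $[f]\leq1$, and write $u(\cdot,t)=P_tf$. By \eqref{norms}, it suffices to estimate $[P_tf]$.

\smallskip
\emph{Step 1: non-explosion and a first bound.} Suppose that $K^-t\leq1$. Put $\alpha=1+m^{-1/2}$ and $n=20\Lambda^4$. The function
$$\Omega(z,s)=\frac{t+\e^{nK^-s}(z+ns)}{2\sqrt t}$$
satisfies $\Omega(z,0)\geq\sqrt z$ and $\partial_s\Omega\geq\mathcal A_3\Omega$. The global form of Lemma \ref{comp}(c), with $U=\pm P_sf$ and $W=\mp P_{\alpha s}f$, gives $\|P_{\alpha t}f-P_tf\|_\infty\leq C\sqrt t$. Summing over the times $\alpha^{-j}t$, $j\geq1$, yields $\|P_tf-f\|_\infty\leq C\sqrt{mt}$. Since $\|P_tf-f\|_\infty\leq j\|P_{t/j}f-f\|_\infty$, we obtain for all $t>0$
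\begin{equation}\label{moment}
\|P_tf-f\|_\infty\leq C\sqrt{mt(1+K^-t)}.
\end{equation}
Taking for $f$ an arbitrarily large constant shows that $P_t1=1$. Taking $f=\trho(x,\cdot)\wedge j$ shows that the diffusion has finite first moments. So the estimates below extend to unbounded Lipschitz functions by truncation.

Apply Proposition \ref{local} to $u-f(x)$ on $Q_r(x,t)$, where $r^{-2}=2/t+K^-$. By \eqref{moment},
\begin{equation}\label{crude}
[P_tf]\leq C\sqrt m\,(1+K^-t).
\end{equation}
This proves (i) when $2\leq m\leq\Lambda^6$, after enlarging $C$. In Steps 2 and 3 we assume $m>\Lambda^6$.

\smallskip
\emph{Step 2: an almost linear modulus of continuity.} Fix $T>0$ and put
$$r^{-2}=T^{-1}+|K|,\qquad\eps=\frac{\Lambda^6}{4m},\qquad\varphi(\ell)=\int_0^\ell(1+r^2/s^2)^{\eps/2}\,\vd s.$$
Then $\varphi$ is concave, $\varphi(\ell)\geq\ell$, and
$$\ell\varphi''=-\frac{\eps r^2}{\ell^2+r^2}\,\varphi',\qquad\text{hence}\qquad(1-\eps)\varphi\leq\ell\varphi'\leq\varphi.$$
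It follows that
$$\mathcal A_2\varphi=\Big(\frac{\Lambda^4}{m(\ell^2+r^2)}-K+\frac{2\Lambda^2|K|}m\Big)\ell\varphi'\leq-\lambda\varphi,\qquad\lambda:=K-\frac C{mr^2}.$$
By Lemma \ref{comp}(b), $u(x,t)-u(y,t)\leq\e^{-\lambda t}\varphi(\trho(x,y))$. Bounding $\varphi$ by its tangent line at $r/m$ gives
\begin{equation}\label{almost}
u(x,t)-u(y,t)\leq a\,\e^{\lambda(T-t)}\big(\trho(x,y)+Cr/m^2\big),\qquad t\leq T,
\end{equation}
where
$$a:=\e^{-\lambda T}(1+m^2)^{\eps/2}\leq\exp\Big(-KT+C\,\frac{\log m+|K|T}m\Big).$$

\smallskip
\emph{Step 3: removing the additive error.} Note that $|\lambda|r^2\leq C$. By \eqref{almost}, the bounded function
$$f_1=\inf_{y\in M}\{u(y,T-r^2)+Ca\,\trho(\cdot,y)\}$$
satisfies $[f_1]\leq Ca$ and $|f_1-u(\cdot,T-r^2)|\leq Car$. By \eqref{moment}, $|u-f_1(x)|\leq Ca\sqrt m\,r$ on $Q_r(x,T)$, for every $x$.

Let $\tau=r^2/m^2$. Proposition \ref{local}, with radius $r/2$, gives $|\partial_tu|\leq Cam/r$ on $M\times[T-\tau,T]$. Hence $|(\partial_t-bL)u|\leq Ca/r$ there. By \eqref{bar1} and \eqref{almost}, the global form of Lemma \ref{comp}(a) applies to $U(\cdot,s)=u(\cdot,T-\tau+s)$ and
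$$\omega(\ell,s)=a\,\e^{\lambda\tau+\Lambda^2K^-s}\,\ell+Ca\,rm^{-2}\,\omega_\tau(\ell,s).$$
At $s=\tau$ it gives $[P_Tf]\leq a(\e^{C/m^2}+C/m)$. This proves (i).

Assertion (ii) follows from (i) if $|K|t\leq1$, and from \eqref{crude} otherwise.

\smallskip
\emph{Step 4: positive curvature.} If $m$ exceeds a suitable $m_1(\Lambda)$, then (iii) follows from (i). Suppose that $m\leq m_1$, and put $T=2\pi^2m/K$. By Lemma \ref{index}(iii), $\trho^2\leq T/2$. For continuous $F$, Proposition \ref{local} gives
\begin{equation}\label{smooth}
[P_TF]\leq CT^{-1/2}\osc F.
\end{equation}
So there is $c_2=c_2(\Lambda)\in(0,1)$ such that, whenever $\osc F\leq1$,
$$P_TF(x)-P_TF(y)\leq1-\tfrac12(c_2T)^q\psi(\trho(x,y)^2,c_2T).$$
By \eqref{bar2} and Lemma \ref{comp}(c) with $\alpha=1$, we get $\osc P_{2T}F\leq1-(c_2/2)^q/16$. Iterating gives
$$\osc P_tf\leq C\e^{-cKt}\osc f\leq C\e^{-cKt}\sqrt T.$$
Now (iii) follows from \eqref{smooth} for $t\geq T$, and from \eqref{crude} for $t\leq T$.
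\end{proof}

\begin{remark}\
\begin{enumerate}[(i)]
\item Suppose that $Z$ is bounded and \eqref{old} holds with $p=1$. Then \eqref{new} holds for every $m>d$, with constant $K-\|Z\|_\infty^2/(m-d)$. Letting $m\to\infty$ in Theorem \ref{main}(i) gives exactly \eqref{CTT}.
\item The order $\sqrt m\,|K|t$ in Theorem \ref{main}(ii) is attained on hyperbolic space, with $\phi=1$, $m=d$ and $K=1-d$. Let $f$ be the signed distance to a totally geodesic hyperplane. Along the diffusion, $f$ evolves with generator $\partial_x^2+(d-1)\tanh x\,\partial_x$. By symmetry, paths that have hit $0$ contribute nothing to $P_tf$. Paths that never hit $0$ escape with speed $d-1$. The scale function and Fatou's lemma therefore give
$$\liminf_{t\to\infty}\frac{\|\nabla P_tf\|_\infty}t\geq\frac{d-1}{\int_0^\infty\cosh^{1-d}x\,\vd x}\geq c\sqrt d\,|K|.$$
\end{enumerate}
\end{remark}

Proposition \ref{local}, with $r^{-2}=2/t+K^-$, also gives smoothing estimates. The gradient bound for bounded functions in \cite[Corollary 2.5]{CTT} assumes \eqref{old} with $p=2$.

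\begin{corollary}
Under the assumptions of Theorem \ref{main}, for $f\in C_b(M)$ and $t>0$,
$$|\nabla P_tf|\leq C\sqrt{t^{-1}+K^-}\,\|f\|_\infty,\qquad|LP_tf|\leq C\sqrt m\,(t^{-1}+K^-)\|f\|_\infty.$$
\end{corollary}

\subsection{Transportation-cost and Poincar\'e inequalities}

Let $W_1$ be the $L^1$-Wasserstein distance of $(M,g)$. Kantorovich--Rubinstein duality turns Theorem \ref{main} into the following statement.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, probability measures $\mu_0,\mu_1$ with finite first moments satisfy
$$W_1(\mu_0P_t,\mu_1P_t)\leq\|\phi\|_\infty\exp\Big(-Kt+C\,\frac{\log m+|K|t}m\Big)W_1(\mu_0,\mu_1).$$
The same holds with the factors in Theorem \ref{main}{\rm(ii)} and {\rm(iii)}.
\end{corollary}

For symmetric diffusions the asymptotic rate has an explicit lower bound. The proof follows the coupling approach to eigenvalues of Chen and Wang \cite{CW}.

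\begin{theorem}\label{gap}
In the setting of Theorem \ref{main}, let $K>0$ and $Z=\nabla V$. Then the first nonzero Neumann eigenvalue of $-L$ satisfies
$$\lambda_1\geq K\|\phi\|_\infty^{-2/(m-1)}.$$
\end{theorem}

\begin{proof}
The manifold is compact. Let $\lambda$ be the first nonzero Neumann eigenvalue of $-bL$, with eigenfunction $u$. For $0<s<1$, the quotient $(u(x)-u(y))/\trho(x,y)^s$ attains its maximum $A>0$ at distinct points. They are interior by \eqref{inward}. Lemma \ref{index}(i), with $\theta=1$ and $\omega=A\ell^s$, gives $-\lambda A\ell^s\leq-sKA\ell^s$. Letting $s\uparrow1$ gives $\lambda\geq K$.

The operators $L$ and $bL$ have the same Dirichlet form, with reference measures $\e^V\vd x$ and $b^{-1}\e^V\vd x$. By the min-max principle, $\lambda_1\geq\lambda/\max b$.
\end{proof}

\section{Construction of extremal functions $\log\phi$}

Both constructions start from smooth functions $h,V$ of one real variable. Put
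$$a=\e^{V/(m-1)},\qquad y=h'-V',\qquad\beta=\frac{m-3}{m-1}.$$
Substituting $V'=h'-y$ gives
\begin{equation}\label{oneD}
\begin{split}
\mathcal K_p&:=h''+(m-1)\frac{a'h'-a''}a-p(h')^2\\
&\phantom{:}=y'+(p_m-p)(h')^2-\beta yh'-\frac{y^2}{m-1}.
\end{split}
\end{equation}
The case $y=0$, $p=p_m$ is the warped product identity of Bour and Carron used in \cite{AX}. If $p<p_m$, small rapid oscillations of $h$ make $\mathcal K_p$ as large as we like. The next theorem shows that there is then no gradient bound at all in terms of $d,m,K,\|\phi\|_\infty$ and $t$.

\begin{theorem}\label{sharp}
Let $2\leq d\leq m<\infty$ and $p<p_m$. Let $K\in\R$, $\Lambda>1$ and $t,A>0$ be arbitrary. Then there exist a smooth closed domain $M\subset\R^d$, a bounded gradient field $Z$ (zero if $m=d$), a function $\phi\in\mathscr D$ with $\|\phi\|_\infty\leq\Lambda$, and $f\in C_c^\infty(M)$, such that
$$\Ric^Z_m+L\log\phi-p|\nabla\log\phi|^2\geq K\qquad\text{and}\qquad\|\nabla P_tf\|_\infty>A\|\nabla f\|_\infty.$$
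\end{theorem}

\begin{proof}
Since $K$ is arbitrary, by scaling it suffices to treat one value of $t$. It will be a large absolute constant.

\smallskip
\emph{Step 1: the profile.} Let $0<\delta<1/4$. Choose a smooth, even, $\pi$-periodic function $w\colon\R\to(0,1]$ that equals $\delta^2$ within distance $\delta$ of $\pi\mathbb Z$, and equals $1$ at distance at least $2\delta$ from $\pi\mathbb Z$. Put $\kappa=p_m-p$. For $B>0$ and $n\in\mathbb N$ let
$$h=\frac B{2n}\cos2nx,\qquad V=\log w+h+\frac{\kappa B^2}{32n^2}\cos4nx.$$
Then $|h'|\leq B$ and
$$y=-(\log w)'+\frac{\kappa B^2}{8n}\sin4nx,\qquad y'+\kappa(h')^2=-(\log w)''+\frac{\kappa B^2}2.$$
Choose first $B$ and then $n$ large. By \eqref{oneD}, we can arrange that
$$\mathcal K_p\geq K+1,\qquad\osc h<\log\Lambda,\qquad w/2\leq\e^V\leq2w.$$

\smallskip
\emph{Step 2: the domain.} Put $k=(a'h'-a'')/a-1/m$ and fix $J\geq\max|a''/a|$. Define
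\begin{gather*}
M=\{(x,z)\in\R\times\R^{d-1}\colon|z|\leq\eps a(x)\},\\
Z=(m-d)\nabla\big(\log a(x)-\tfrac J2|z|^2\big),\qquad\log\phi=h(x)+\tfrac12k(x)|z|^2+\text{const},
\end{gather*}
where the constant makes $\inf_M\phi=1$. On the axis $z=0$,
$$\Ric_m^Z=(m-d)\operatorname{diag}(-a''/a,J,\dots,J),$$
and $L\log\phi=h''+(d-1)k+(m-d)a'h'/a$. Hence, on the axis,
$$\Ric^Z_m+L\log\phi-p|\nabla\log\phi|^2\geq\mathcal K_p-\frac{d-1}m>K.$$
By continuity and periodicity, the curvature inequality and the bound $\phi\leq\Lambda$ hold on $M$ for small $\eps$.

The principal curvature of $\partial M$ along a meridian is $-\eps a''+O(\eps^3)$. The other $d-2$ principal curvatures equal $(\eps a)^{-1}+O(\eps)$. Also
$$N\log\phi=\eps(a'h'-ka)+O(\eps^3)=\eps(a''+a/m)+O(\eps^3).$$
Thus $\phi\in\mathscr D$ for small $\eps$.

\smallskip
\emph{Step 3: the gradient.} In this step $C,c$ are absolute constants. Work on the compact quotient of $M$ by $x\mapsto x+2\pi$, and write $z=\eps a(x)\xi$. Let $\vd\xi$ be the uniform probability measure on the unit ball. The operator $L$ is symmetric for
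$$\vd\mu=\e^{V-(m-d)J|z|^2/2}\,\vd x\,\vd\xi,$$
whose density lies between $w/3$ and $2w$ for small $\eps$. Write $\mathcal E(F)=\mu(|\nabla F|^2)$.

Let $f=\sin x$ and $u=P_tf$. Let $\chi$ be $\sin x/\sin\delta$ truncated at $\pm1$. Then $\mu(\chi f)\geq c$, $\mathcal E(\chi)\leq C\delta$ and $\mathcal E(f)\leq C$. The spectral theorem gives
$$|\mu(\chi(u-f))|\leq t\sqrt{\mathcal E(\chi)\mathcal E(f)}\leq Ct\sqrt\delta,\qquad\mathcal E(u)\leq C/t.$$
In particular $\mu(|u|)\geq c-Ct\sqrt\delta$.

On the other hand, $u$ is odd in $x$, so it vanishes at $x=0$. The curves $\xi=\text{const}$, parametrized by $x$, have speed at most $2$ for small $\eps$. Integrating along them, we find for $|x|\leq\pi$ that
$$|u(x,\xi)|\leq8\delta\|\nabla u\|_\infty+2\int_{[-\pi,\pi]\cap\{w=1\}}|\nabla u|(s,\xi)\,\vd s.$$
Thus $\mu(|u|)\leq C\delta\|\nabla u\|_\infty+C\sqrt{\mathcal E(u)}$, and so
$$c\leq C\big(t\sqrt\delta+t^{-1/2}+\delta\|\nabla u\|_\infty\big).$$
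Fix $t$ large. Then $\|\nabla u\|_\infty\geq c/\delta$ for all small $\delta$, and this exceeds $A$ once $\delta$ is small enough.

Finally, lift $f$ to $M$ and multiply it by slowly varying cut-off functions. This gives $f_j\in C_c^\infty(M)$ with $\|\nabla f_j\|_\infty\to1$ and $P_tf_j\to u$ pointwise. Lipschitz constants are lower semicontinuous under pointwise convergence, so $f_j$ has the required property for large $j$.
\end{proof}

\begin{remark}
Since $\Ric^Z\geq\Ric^Z_m$ and $p_m\to1$, Theorem \ref{sharp} also shows that $p=1$ is optimal in \eqref{old} for unrestricted drifts. Some dimensional hypothesis on $Z$, such as the term $Z\otimes Z/(m-d)$, is therefore needed in order to lower $p$.
\end{remark}

At the endpoint, oscillations of $\phi$ can no longer destroy the estimate, but they do lower the rate.

\begin{proposition}\label{rate}
Let $m=d\geq3$, $Z=0$, $K>0$ and $\Lambda>1$. Let $\lambda_*$ be the infimum of $\lambda_1$ over compact $d$-manifolds that satisfy \eqref{old} with $p=p_d$, for some $\phi\in\mathscr D$ with $\|\phi\|_\infty=\Lambda$. Then, with $\beta=(d-3)/(d-1)$,
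$$1\leq\frac{\lambda_*}{K\Lambda^{-2/(d-1)}}\leq\frac d{d-1}\Big(\frac{1+\Lambda^{-\beta}}{1+\Lambda^{-1}}\Big)^2.$$
\end{proposition}

\begin{proof}
The lower bound is Theorem \ref{gap}. For the upper bound, let $\Phi$ be smooth, even and periodic, with range $[1,\Lambda]$. Write $\langle\cdot\rangle$ for the mean over a period. Define $k>0$ by
$$(d-1)k^2=K\langle\Phi^\beta\rangle\langle\Phi^{-\beta}\rangle,$$
and fix $0<\ell<\pi/(2k)$. Put $\phi(x)=\Phi(nx)$ and $h=\log\phi$, and solve
$$Y'=K\phi^{-\beta}+\frac{\phi^\beta Y^2}{d-1},\qquad U'=-\phi^\beta Y,\qquad Y(0)=U(0)=0.$$
With $V=h+U$ we have $y=\phi^\beta Y$, so \eqref{oneD} gives $\mathcal K_{p_d}=K$. As $n\to\infty$, the coefficients $\phi^{\pm\beta}$ converge weakly to their means. Hence $Y$ and $U$ converge to the solution of the averaged system, uniformly on compact subsets of $(-\pi/(2k),\pi/(2k))$. In particular $\e^U\to\cos^{d-1}kx$.

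Choose $\ell_n\to\ell$ so that $n\ell_n$ equals, modulo the period, a fixed point where $\Phi'<0$. Let
$$M=[-\ell_n,\ell_n]\times\mathbb S^{d-1},\qquad g=\vd x^2+\eps^2a(x)^2g_{\mathbb S^{d-1}}.$$
The radial Ricci curvature is $-(d-1)a''/a$. The tangential Ricci curvature is $(d-2)(\eps a)^{-2}+O(1)$ as $\eps\to0$. So \eqref{old} holds for small $\eps=\eps(n)$.

At $x=\ell_n$, the condition $\II\geq-Nh$ reads $a'/a\geq h'$, that is, $-(d-2)h'\geq y$. It holds for large $n$, because $h'(\ell_n)\to-\infty$ while $y$ stays bounded. The other boundary component is symmetric.

The odd function $f(x)=\int_0^x\phi(s)^{-1}\cos ks\,\vd s$ has mean zero and converges uniformly to $\langle\Phi^{-1}\rangle k^{-1}\sin kx$. The volume density is proportional to $\phi\e^U$. So the Rayleigh quotient of $f$ tends to
$$\frac{k^2}{\langle\Phi\rangle\langle\Phi^{-1}\rangle}\cdot\frac{\int_0^\ell\cos^{d+1}kx\,\vd x}{\int_0^\ell\sin^2kx\,\cos^{d-1}kx\,\vd x}.$$
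The last fraction tends to $d$ as $\ell\uparrow\pi/(2k)$. Therefore
$$\lambda_*\leq\frac{dK}{d-1}\cdot\frac{\langle\Phi^\beta\rangle\langle\Phi^{-\beta}\rangle}{\langle\Phi\rangle\langle\Phi^{-1}\rangle}.$$
Now let $\Phi$ approach a function that takes each of the values $1$ and $\Lambda$ on half of a period.
\end{proof}

For fixed $\Lambda$ and $d\to\infty$, the upper bound gives
$$\frac{\lambda_*}K\leq1-\frac1d\Big(2\,\frac{\Lambda-1}{\Lambda+1}\log\Lambda-1\Big)+O(d^{-2}),$$
and the bracket is positive for $\Lambda\geq3$. A first eigenfunction satisfies $\|\nabla P_tf\|_\infty=\e^{-\lambda_1t}\|\nabla f\|_\infty$. Hence the term $C|K|t/m$ in Theorem \ref{main}(i) cannot be replaced by $o(1/m)\,|K|t$.

\end{document}
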